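\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Unweighted Radon transforms in MAET]{Unweighted Radon transforms determine a generic conductivity in magnetoacoustoelectric tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In magnetoacoustoelectric tomography (MAET) with rotating electrodes, plane acoustic waves yield only the longitudinal Radon transforms of a certain vector field. These transforms annihilate the potential part of the field, and additional weighted measurements have been proposed to recover it. We prove that in three dimensions such measurements are generically unnecessary. The unweighted data for a single direction of the magnetic field determine every smooth conductivity outside a set of infinite codimension. The result is global: the contrast is arbitrary, and the competing conductivity need not be generic or close to the true one.

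With three directions of the magnetic field we obtain a conditional Lipschitz estimate in $L^2$, with no loss of derivatives, under an explicit condition on the currents that is also necessary. Genericity can be dropped from this estimate if the conductivity is known in a small reference inclusion. Finally, we show that in two dimensions uniqueness fails, even at arbitrarily small contrast.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the recovery of an electrical conductivity from MAET data generated by plane acoustic waves. In MAET an object placed in a magnetic field $B$ is insonified, and the voltage produced by the Lorentz force is recorded \cite{Wen}. If the electrodes do not move relative to the object, one first finds the so-called lead currents and then the conductivity \cite{Kun,Ammari}. A similar decoupling holds for measurements with coils \cite{QZ}. In experimental scanners \cite{KIW,Sun}, however, the object rotates relative to both the transducer and the electrodes. Each wave then probes a different current, and the problem does not decouple.

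Kunyansky, McDugald and Shearer \cite{KMS} showed that, for distant electrodes, the data of such a scanner are the longitudinal Radon transforms of a vector field $\fC_B$ built from the curls of the lead currents. These transforms carry no information on the potential part of a general field. For this reason it was proposed in \cite{KMS} to also measure a weighted transform, using linearly modulated waves, and to repeat the experiment for several directions of $B$. The resulting formulas are exact, but they require an extra differentiation. In the simulations of \cite{KMS}, noise of $0.1\%$ produced an error of $63\%$ in the potential part. The linear theory has since been extended to tensor fields \cite{AMT,MT}. We are not aware of a uniqueness theorem for the nonlinear problem with unweighted data.

The field $\fC_B$ is far from general, since all three of its components are generated by one scalar function. We show that in $\R^3$ its solenoidal part, for one direction of $B$, determines a generic conductivity. We also find the exact condition under which the inversion with three directions of $B$ is as stable as that of the classical Radon transform. In the plane, on the other hand, we construct infinite dimensional families of conductivities with the same data. We do not know whether any of the exceptional conductivities in $\R^3$ actually fails to be unique.

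Several of our tools are borrowed. Hybrid problems were treated as overdetermined systems by Bal \cite{Bal}, and generic uniqueness for linearized hybrid problems was studied by Kuchment and Steinhauer \cite{KS}. Counting the free Taylor coefficients of a Cauchy--Kovalevskaya system is classical, and related arguments with jets give generic non-existence theorems in geometry \cite{BCS,KM}. Here the count is applied to the system satisfied by a \emph{pair} of conductivities with equal data. The planar example uses neutral inclusions \cite{Milton} and the idea of a field rotator, which has been realized by finely layered media \cite{CC}. The rotator we need is smooth, isotropic, exact, and of small contrast.

The model and the theorems are stated in Section~\ref{S:main}. Uniqueness is proved in Section~\ref{S:unique}, and stability in Section~\ref{S:stab}. Section~\ref{S:plane} contains the planar example. Two technical statements about jets are proved in the Appendix.

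\section{Formulation of the main results}\label{S:main}

\subsection{Definitions and technical results}

We use the model of \cite[Section 5.2]{KMS}, with the density and the conductivity of the saline set to $1$. Let $\Omega\subset\R^3$ be a bounded connected open set. Denote by $\mathcal A$ the class of functions $\sigma$ that are bounded above and below by positive constants, infinitely smooth in $\Omega$, and equal to $1$ outside $\Omega$. A jump across $\partial\Omega$ is allowed. We put $\mathcal A_0=\mathcal A\cap C^\infty(\R^3)$.

The lead potentials $U=(u_1,u_2,u_3)$ are the unique solutions of
\begin{equation}\label{E:lead}
\dv(\sigma\nabla u_j)=0\ \text{ in }\R^3,\qquad \nabla u_j-e_j\in L^2,\qquad u_j-x_j\in L^6 .
\end{equation}
We write $A=DU$, so that $A_{jl}=\partial_lu_j$. The divergence of a matrix is taken row by row. We will often use the following fact:
\begin{equation}\label{E:indep}
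\text{if } \nu\ne0,\text{ then }\nu\cdot U\text{ is not constant on any open subset of }\Omega .
\end{equation}
Indeed, otherwise $\nu\cdot U$ is constant in $\Omega$ by unique continuation. Then it is harmonic in $\R^3$ and equals $\nu\cdot x$, a contradiction.

For a constant vector $B\neq0$, let $\fC_B$ be the compactly supported vector distribution with components $B\cdot\curl(\sigma\nabla u_j)$. In $\Omega$,
\begin{equation}\label{E:C}
\fC_B=A\,(B\times\nabla\sigma).
\end{equation}
Let $\mathfrak R$ be the componentwise Radon transform over the planes $x\cdot\omega=p$, and let $(\omega,\omega_1,\omega_2)$ be an orthonormal basis. The plane wave measurements are the longitudinal transforms
\begin{equation}\label{E:data}
[\mathcal D_i^{\shortparallel}\fC_B](\omega,p)=\omega_i\cdot[\mathfrak R\fC_B](\omega,p),\qquad i=1,2,\quad(\omega,p)\in\mathbb S^2\times\R .
\end{equation}
Quantities associated with a second conductivity $\ts$ carry a tilde.

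To describe the exceptional conductivities, denote by $j^k\sigma(x)$ the list of derivatives of $\sigma$ at $x$ of order at most $k$. It belongs to a vector space $\mathcal J^k$ of dimension $\binom{k+3}{3}$.

By a \emph{polynomial system} we mean finitely many equations $F_i=0$, where each $F_i$ is a polynomial with constant coefficients in functions $y_1,\dots,y_r$ of $x\in\R^3$ and their derivatives. The system comes with integer weights $n_j\ge1$ and shifts $s_i\geq 0$ such that $F_i$ contains derivatives of $y_j$ of order at most $n_j-s_i$. The \emph{symbol} of the system at a solution is the matrix
\[
L_{ij}(x,\xi)=\sum_{|\alpha|=n_j-s_i}\frac{\partial F_i}{\partial(\partial^\alpha y_j)}(x)\,\xi^\alpha,\qquad\xi\in\R^3 .
\]

\begin{theorem}\label{T:count}
For each polynomial system there are a constant $C_0$ and real algebraic sets $Z_k\subset\mathcal J^k$, $k\ge1$, with $\dim Z_k\le C_0k^2$ and the following property. If functions $y_j\in C^{n_j+k}$ solve the system near $x$, and $j^ky_1(x)\notin Z_k$, then $L(x,\xi)$ has a nontrivial kernel for every $\xi$.
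\end{theorem}

For a fixed $B$ we apply this theorem to six systems, always with $y_1=\sigma$. Two of them appear in Lemma~\ref{L:nondeg} and four in Proposition~\ref{P:local}. From now on $Z_k$ denotes the union of the six corresponding sets. It depends only on $k$ and the direction of $B$, and we will not need its equations. We call $\sigma$ \emph{typical at} $x$ if $j^k\sigma(x)\notin Z_k$ for some $k$. This condition is open in $x$, and it does not involve the potentials.

The codimension of $Z_k$ tends to infinity with $k$. As a result, atypical conductivities are avoided even by generic families with any finite number of parameters.

\begin{proposition}\label{P:size}
Let $\sigma_t(x)$ be smooth and positive on $\R^N\times\Omega$, $N\geq0$, and let $\chi$ be smooth and positive in $\Omega$. If $k$ is large enough, then for almost every polynomial $q$ of degree at most $k$,
\[
j^k(\sigma_te^{\chi q})(x)\notin Z_k\qquad\text{for all }(t,x)\in\R^N\times\Omega .
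\]
\end{proposition}

This is what we mean by infinite codimension. Taking $\chi=1$ in a neighborhood of $\overline\Omega$, we see that the everywhere typical conductivities contain an open dense subset of the positive functions in $C^\infty(\overline\Omega)$. Taking $\chi\in C^\infty(\R^3)$ positive exactly on $\Omega$, we see that they are also dense in $\mathcal A_0$.

\subsection{Main theorems}

Our first result requires one direction of the magnetic field.

\begin{theorem}\label{T:unique}
Fix $B\ne0$. Suppose that $\sigma\in\mathcal A$ is typical on a dense subset of $\Omega$, and let $\ts\in\mathcal A$ be arbitrary. If
\begin{equation}\label{E:same}
\mathcal D_i^{\shortparallel}\tilde\fC_B=\mathcal D_i^{\shortparallel}\fC_B,\qquad i=1,2,
\end{equation}
for all $p$ and all $\omega$ in a nonempty open subset of $\mathbb S^2$, then $\ts=\sigma$. If, instead, (\ref{E:same}) holds on all planes that meet a connected open set $G\subset\Omega$, then $\ts/\sigma$ is constant in $G$.
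\end{theorem}

For the next theorem, let $\mathcal M(\sigma)$ be the collection of the transforms (\ref{E:data}) with $B=e_1,e_2,e_3$. Let $\Pi_\omega$ be the orthogonal projection onto $\omega^\perp$, and consider the condition
\begin{equation}\label{E:ell}
\Pi_\omega A(x)\Pi_\omega\ne0\qquad\text{for all }x\in\overline\Omega,\ \omega\in\mathbb S^2 .
\end{equation}
It is weaker than linear independence of the three lead currents. Indeed, $\Pi_\omega A\Pi_\omega=0$ means that $A$ maps the plane $\omega^\perp$ into the line $\R\omega$.

\begin{theorem}\label{T:stab}
Let $\sigma\in\mathcal A_0$.

(a) Suppose that (\ref{E:ell}) holds and that $\sigma$ is typical, for $B=e_3$, at one point of $\Omega$. Then there is $m$ such that for every $K$ there is $C=C(\sigma,K)$ with
\begin{equation}\label{E:lip}
\|\ts-\sigma\|_{L^2(\R^3)}\le C\,\|\mathcal M(\ts)-\mathcal M(\sigma)\|_{L^2(\mathbb S^2\times\R)}
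\end{equation}
for all $\ts\in\mathcal A_0$ satisfying $\|\ln\ts\|_{C^m}\le K$.

(b) Suppose only that (\ref{E:ell}) holds, and let $G\subset\Omega$ be a ball in which the Hessian $D^2\ln\sigma$ is invertible. Then the conclusion of (a) holds for those $\ts$ that coincide with $\sigma$ in $G$, with $C$ depending also on $G$.

(c) If (\ref{E:ell}) fails, then the estimate in (a) is false for every $m$ and every $K>\|\ln\sigma\|_{C^m}$.
\end{theorem}

In (b) the ball $G$ may lie in a small known inclusion placed in the saline next to the object.

In the planar version of the model, $\sigma$ is defined on $\R^2$ and $B$ is the unit normal to the plane. The potentials $U=(u_1,u_2)$ are fixed, up to constants, by $\nabla u_j-e_j\in L^2$. The data are the longitudinal Radon transform of $\fC=DU\,J\nabla\sigma$, where $J$ is the rotation by $\pi/2$.

\begin{theorem}\label{T:plane}
For every $\eta>0$ there is an infinite dimensional family of smooth conductivities on $\R^2$, equal to $1$ outside the unit disk and satisfying $|\sigma-1|<\eta$, all of which have the same data. The same data are also produced by smooth conductivities with any prescribed value $\sigma(0)>0$.
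\end{theorem}

\section{Properties of typical conductivities and proof of Theorem~\ref{T:unique}}\label{S:unique}

After a rotation and a rescaling of $B$ we may assume that $B=e_3$. In Section~\ref{S:currents} we fix $\sigma\in\mathcal A$, an integer $k$, and an open set $G\subset\Omega$ on which $j^k\sigma\notin Z_k$.

\subsection{Determining the currents}\label{S:currents}

We first exclude two degeneracies of the potentials.

\begin{lemma}\label{L:nondeg}
On a dense open subset of $G$ we have $\partial_1u_1\ne0$ and $\partial_1u_1\partial_2u_2-\partial_2u_1\partial_1u_2\ne0$.
\end{lemma}

\begin{proof}
Write $u=u_1$, and suppose that $\partial_1u=0$ on an open set. There
\[
\dv(\sigma\nabla u)=0,\qquad\partial_1u=0 .
\]
Give $\sigma,u$ the weights $1,2$, and give the equations the shifts $0,1$. The symbol maps $(h,w)$ to $(h\,\xi\cdot\nabla u+\sigma|\xi|^2w,\ \xi_1w)$. Where $\nabla u\ne0$, it is injective for some $\xi$. Hence $\nabla u=0$ by Theorem~\ref{T:count}, contrary to (\ref{E:indep}).

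Now suppose that the second expression vanishes on an open set where $\partial_1u\neq0$. Locally $u_2=f(u,x_3)$, so that $\nabla u_2=\psi\nabla u+\phi e_3$, where $\psi$ and $\phi$ are functions of $u$ and $x_3$. Therefore
\begin{gather*}
\partial_1u\,\partial_2\psi-\partial_2u\,\partial_1\psi=0,\qquad
\partial_1u\,\partial_2\phi-\partial_2u\,\partial_1\phi=0,\\
\sigma\nabla\psi\cdot\nabla u+\partial_3(\sigma\phi)=0,\qquad\dv(\sigma\nabla u)=0,
\end{gather*}
the third equation being $\dv(\sigma\nabla u_2)=0$. Give $\psi,\phi,\sigma$ the weight $1$ and $u$ the weight $2$, with zero shifts. With the unknowns in this order the symbol is triangular, and its determinant is
\[
(\xi_2\partial_1u-\xi_1\partial_2u)^2\,\phi\,\xi_3\,\sigma|\xi|^2 .
\]
Theorem~\ref{T:count} gives $\phi=0$. Then $u_2=f(u)$, and the third equation gives $f''=0$. This again contradicts (\ref{E:indep}).
\end{proof}

For two conductivities put $g=\ts-\sigma$, $V=\tilde U-U$ and $E=DV$. Then $gA+\ts E$ is the difference of the currents. By (\ref{E:C}), the equality $\curl\tilde\fC_B=\curl\fC_B$ leads to the system
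\begin{equation}\label{E:pair}
\begin{gathered}
\dv(\sigma A)=0,\qquad\dv(gA+\ts E)=0,\\
\curl\big[A(B\times\nabla g)+E(B\times\nabla\ts)\big]=0,
\end{gathered}
\end{equation}
in which $\ts=\sigma+\theta g$ with $\theta=1$. The same system with $\theta=0$ is the linearized problem, which will be needed in Section~\ref{S:stab}.

\begin{proposition}\label{P:local}
Let $\theta\in\{0,1\}$, and let $g,V\in C^{k+3}(G)$ satisfy (\ref{E:pair}) with $\ts=\sigma+\theta g>0$. Suppose that $U+\theta V$ is not constant on any open set. Then $gA+\ts E=0$ in $G$, and $g/\ts$ is locally constant in $G$.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{T:count} twice. The first application yields new equations, which are added to the system for the second.

Give $\sigma,g$ the weight $2$ and the components of $U,V$ the weight $3$. The divergence equations have shift $1$, and the curl equation has shift $0$. Let $(h,\gamma,W,Y)$ be the variables of the symbol that correspond to $(\sigma,g,U,V)$, and put $\tilde h=h+\theta\gamma$. The kernel of the symbol is given by
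\begin{align}
\sigma|\xi|^2W+hA\xi&=0,\label{E:s1}\\
\ts|\xi|^2Y+g|\xi|^2W+\gamma A\xi+\tilde hE\xi&=0,\label{E:s2}\\
\xi\times(\gamma A+\tilde hE)\tau&=0,\qquad\tau=B\times\xi .\label{E:s3}
\end{align}
If $\gamma=\tilde h=0$, then $h=0$, and for $\xi\neq0$ also $W=Y=0$. Thus, by Theorem~\ref{T:count}, the vectors $\xi\times A\tau$ and $\xi\times E\tau$ are linearly dependent. In other words,
\[
\xi\cdot(A\tau\times E\tau)=0\qquad\text{for all }x\in G,\ \xi\in\R^3 .
\]
For a given nonzero $\tau\perp B$, the vector $B\times\xi$ is a nonzero multiple of $\tau$ for all $\xi\in\tau^\perp\setminus\R B$. Hence $A\tau\times E\tau=c\tau$ with a scalar $c$. Taking the inner product with $A\tau$ we get $c\,\tau\cdot A\tau=0$.

Let $G'$ be the dense set of Lemma~\ref{L:nondeg}. At its points the quadratic form $\tau\cdot A\tau$ is not identically zero on $B^\perp$. By continuity in $\tau$,
\begin{equation}\label{E:par}
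A\tau\times E\tau=0\qquad\text{for all }\tau\perp B,\ x\in G' .
\end{equation}
Since $A$ is injective on $B^\perp$ at points of $G'$, it follows that $E=\mu A$ on $B^\perp$, with a scalar $\mu=\mu(x)$.

Now add to (\ref{E:pair}) the equations (\ref{E:par}) with $\tau=e_1,e_2$, with shift $2$. The kernel of the new symbol is given by (\ref{E:s1})--(\ref{E:s3}) and
\begin{equation}\label{E:s4}
\xi_i\,(W\times Ee_i+Ae_i\times Y)=0,\qquad i=1,2 .
\end{equation}
Fix $x\in G'$ and take $\xi$ with $\xi_1\xi_2\ne0$ and $\tau\cdot A\tau\ne0$. Such $\xi$ are dense in $\R^3$. By Theorem~\ref{T:count} the kernel contains a nonzero vector.

Equations (\ref{E:s4}) say that $Y-\mu W$ is parallel to both $Ae_1$ and $Ae_2$, so $Y=\mu W$. Since $\xi\times A\tau\ne0$, equation (\ref{E:s3}) gives $\gamma=-\mu\tilde h$. Consequently $\tilde h\ne0$ and $h=(1+\theta\mu)\tilde h$. Substituting these relations and (\ref{E:s1}) into (\ref{E:s2}), we find
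\[
(E-\mu A)\xi=\lambda A\xi,\qquad\lambda=\frac{(\mu\ts+g)(1+\theta\mu)}{\sigma} .
\]
The number $\lambda$ does not depend on $\xi$, so $E-\mu A=\lambda A$. Restriction to $B^\perp$ shows that $\lambda=0$. Hence $E=\mu A$ on all of $\R^3$.

The factor $1+\theta\mu$ cannot vanish on an open set, because $D(U+\theta V)=(1+\theta\mu)A$. Therefore $\mu=-g/\ts$ on a dense set, and $gA+\ts E=0$ in $G$.

Finally, taking the curl of $\nabla v_j=-(g/\ts)\nabla u_j$ gives $\nabla(g/\ts)\times\nabla u_j=0$. The vectors $\nabla u_1$ and $\nabla u_2$ are independent in $G'$, so $\nabla(g/\ts)=0$.
\end{proof}

\subsection{Determining the conductivity}

Put $F=\tilde\fC_B-\fC_B$. Condition (\ref{E:same}) means that $\omega\times\mathfrak RF=0$. The inversion formula for the Radon transform in $\R^3$ \cite{Natt} gives
\[
\curl F=-\frac1{8\pi^2}\,\mathcal R^{\#}\frac{\partial^3}{\partial p^3}\,(\omega\times\mathfrak RF),
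\]
where the backprojection $\mathcal R^\#$ integrates over the planes through a point. Thus, if (\ref{E:same}) holds on the planes meeting $G$, then $\curl F=0$ in $G$. By Proposition~\ref{P:local} and (\ref{E:indep}), near each typical point of $G$,
\begin{equation}\label{E:cur}
\ts D\tilde U=\sigma DU,\qquad\nabla(\sigma/\ts)=0 .
\end{equation}
By continuity (\ref{E:cur}) holds throughout $G$. This proves the second statement of the theorem.

Under the assumption of the first statement, the Fourier slice theorem gives $\xi\times\hat F(\xi)=0$ in an open cone. Since $\hat F$ is entire, $\curl F=0$ everywhere. So (\ref{E:cur}) holds in $\Omega$, where we have $\sigma=c\ts$ and $DV=(c-1)A$ with a constant $c$. It remains to show that $c=1$.

The matrix $\ts D\tilde U-\sigma DU$ vanishes in $\Omega$ and equals $DV$ outside $\Omega$. It is square integrable and divergence free, and hence orthogonal to $DV$. Therefore $DV=0$ almost everywhere outside $\Omega$. In particular, $V$ has compact support and can be used as a test function in (\ref{E:lead}):
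\[
0=\int_{\R^3}\sigma A:DV\,dx=(c-1)\int_\Omega\sigma|A|^2dx .
\]
By (\ref{E:indep}), $c=1$. Theorem~\ref{T:unique} is proved.

\section{Properties of the data for three magnetic fields and proof of Theorem~\ref{T:stab}}\label{S:stab}

In this section $\sigma\in\mathcal A_0$, and $\|\cdot\|$ is the $L^2$ norm. Define an operator $\cT$ on matrix fields by
\[
\widehat{\cT Q}(\xi)=\Pi_\omega\hat Q(\xi)\Pi_\omega,\qquad\omega=\xi/|\xi| .
\]
It is bounded in $L^2$ and annihilates Jacobian matrices.

Put $P=(\sigma-1)A$. Then $\hat\fC_B(\xi)=i\hat P(\xi)(B\times\xi)$. The Fourier slice theorem and the Plancherel formula give $\|\mathcal M(\ts)-\mathcal M(\sigma)\|^2=8\pi^2\|\cT(\tilde P-P)\|^2$. With $g=\ts-\sigma$, $V=\tilde U-U$ and $Q=gA+\ts DV$, this becomes
\begin{equation}\label{E:norm}
\frac{1}{\sqrt8\,\pi}\|\mathcal M(\ts)-\mathcal M(\sigma)\|=\|\cT Q\|=\|\cT(gA-V\otimes\nabla\ts)\| ,
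\end{equation}
since $Q=\tilde P-P+DV=gA-V\otimes\nabla\ts+D(\ts V)$.

We also note that if $Q\in L^2$, $\dv Q=0$ and $\cT Q=0$, then $\Pi_\omega\hat Q=\Pi_\omega\hat Q\Pi_\omega=0$. So the \emph{columns} of $Q$ are curl free. For $Q=gA+\ts DV$ we thus have
\begin{equation}\label{E:three}
\dv(gA+\ts DV)=0,\qquad\curl(g\,\partial_lU+\ts\,\partial_lV)=0,\quad l=1,2,3 .
\end{equation}

\subsection{Unique continuation}

For $3\times3$ matrices $X$ and $A$ put
\[
(X\boxtimes A)_{ac}=\sum\epsilon_{abj}\,\epsilon_{cdl}\,X_{bd}A_{jl},
\]
where $\epsilon$ is the Levi-Civita symbol.

\begin{lemma}\label{L:alg}
Let $X$ be symmetric and $X\boxtimes A=0$. If $X$ is invertible, then $A=0$. If $X$ is positive semidefinite and nonzero, then $\Pi_\omega A\Pi_\omega=0$ for some $\omega$.
\end{lemma}

\begin{proof}
The product commutes with conjugation by rotations, so we may take $X=\operatorname{diag}(X_1,X_2,X_3)$. The equation then reads
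\[
X_cA_{ab}=0,\qquad X_aA_{bb}+X_bA_{aa}=0,\qquad\{a,b,c\}=\{1,2,3\}.
\]
If $X$ is invertible, these relations force $A=0$. If only $X_3\neq0$, they give the claim with $\omega=e_3$. If $X_1,X_2>0=X_3$, then the third row and the third column of $A$ vanish, and $A_{11}A_{22}\le0$. So $\tau\cdot A\tau=0$ for some unit vector $\tau\perp e_3$, and we take $\omega=\tau\times e_3$.
\end{proof}

\begin{lemma}\label{L:ucp}
Assume (\ref{E:ell}). Let $\ts>0$, $g$ and $V$ belong to $C^3(\Omega)$ and satisfy (\ref{E:three}). If $g$ and $V$ vanish on a nonempty open subset of $\Omega$, they vanish in $\Omega$.
\end{lemma}

\begin{proof}
Put $w=|g|+|\nabla g|+|DV|$. All constants below are locally uniform. Expanding the equations (\ref{E:three}) we get
\begin{equation}\label{E:ineq1}
|\Delta V|\le Cw,\qquad|D\curl V|\le Cw .
\end{equation}
Apply $\sum_{d,l}\epsilon_{cdl}\partial_d$ to the $a$-th component of the second equation in (\ref{E:three}). The result is
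\[
(D^2g\boxtimes A+D^2\ts\boxtimes DV)_{ac}+\sum_{d,l}\epsilon_{cdl}\big[\partial_dg\,\partial_l(\curl U)_a+\partial_d\ts\,\partial_l(\curl V)_a\big]=0 .
\]
Together with (\ref{E:ineq1}), this gives $|D^2g\boxtimes A|\le Cw$.

Fix $x_0\in\Omega$. By Lemma~\ref{L:alg}, the subspace of symmetric $X$ with $X\boxtimes A(x_0)=0$ does not meet the compact convex set $\{X\ge0,\ \operatorname{tr}X=1\}$. By the separation theorem it is orthogonal to a positive definite matrix $H$. Hence there is a constant matrix $\Phi$ with $H:X=\Phi:(X\boxtimes A(x_0))$ for all symmetric $X$. The operator $\mathcal Lg=\Phi:(D^2g\boxtimes A(x))$ is then elliptic near $x_0$, and
\begin{equation}\label{E:ineq2}
|\mathcal Lg|+|\Delta V|\le C(|g|+|\nabla g|+|DV|).
\end{equation}

We now use the classical Carleman estimate \cite[Chapter VIII]{Hor}. Let $\mathcal L$ be a second order elliptic operator with smooth real coefficients, let $\psi$ be smooth with $\nabla\psi\ne0$, and let $\varphi=e^{\lambda\psi}$ with $\lambda$ large. Then
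\[
t^3\|e^{t\varphi}v\|^2+t\|e^{t\varphi}\nabla v\|^2\le C\|e^{t\varphi}\mathcal Lv\|^2
\]
for large $t$ and all $v\in C^2$ supported in a fixed compact set. The same $\varphi$ serves for $\mathcal L$ and $\Delta$, and the sum of the two estimates absorbs the right hand side of (\ref{E:ineq2}). So, exactly as for a single equation, the pair $(g,V)$ has the unique continuation property across every smooth surface. Since $\Omega$ is connected, the lemma follows.
\end{proof}

\subsection{The Lipschitz estimate}

We prove (a) and (b) together. In case (a), choose $k$ and a ball $G\subset\Omega$ on which $j^k\sigma\notin Z_k$. In case (b), put $k=1$. Let $m=k+5$.

Up to a smoothing operator, $g\mapsto\cT(gA)$ is a pseudodifferential operator of order zero with symbol $\Pi_\omega A(x)\Pi_\omega$. By (\ref{E:ell}) it has a left parametrix near $\overline\Omega$. Thus, for $g\in L^2$ supported in $\overline\Omega$ and $s\geq0$,
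\begin{equation}\label{E:gard}
\|g\|_{H^s}\le C_s\big(\|\cT(gA)\|_{H^s}+\|g\|_{H^{-1}}\big),
\end{equation}
and $g\in H^s$ whenever the right hand side is finite.

Suppose that (\ref{E:lip}) is false. Then there are admissible $\sigma_n$ such that $\delta_n=\|\sigma_n-\sigma\|>0$ and $\|\mathcal M(\sigma_n)-\mathcal M(\sigma)\|/\delta_n\to0$. Put $g_n=(\sigma_n-\sigma)/\delta_n$ and $V_n=(U_n-U)/\delta_n$. The equation $\dv(g_nA+\sigma_nDV_n)=0$ shows that $\|DV_n\|$ and $\|V_n\|_{L^6}$ are bounded. Along a subsequence, $\delta_n\to\delta\geq 0$, $\sigma_n\to\ts$ in $C^{m-1}$, $g_n\to g$ in $H^{-1}$, $V_n\to V$ in $L^2_{\rm loc}$, and $DV_n\to DV$ weakly.

By (\ref{E:norm}), $\cT(g_nA-V_n\otimes\nabla\sigma_n)\to0$. Hence $\cT(g_nA)$ converges in $L^2$, and by (\ref{E:gard}) so does $g_n$. In the limit,
\[
\|g\|=1,\qquad\ts=\sigma+\delta g,\qquad\dv Q=0,\qquad\cT Q=0,\qquad Q=gA+\ts DV .
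\]
Also $g=0$ outside $\Omega$, and in case (b) $g=0$ in $G$. In particular, (\ref{E:three}) holds.

If $\delta>0$, multiply $g$ and $V$ by $\delta$ and put $\theta=1$. Then $U+V$ is the vector of lead potentials of $\ts\in C^{k+4}$. So $g,V\in C^{k+3}$, and $U+V$ is not constant on any open set.

If $\delta=0$, put $\theta=0$. In this case $g$ and $V$ are smooth. Indeed, $g\in H^s$ implies $V\in H^{s+1}_{\rm loc}$, and then $\cT(gA)=\cT(V\otimes\nabla\sigma)$ and (\ref{E:gard}) imply $g\in H^{s+1}$.

We claim that there are constants $c\in\R$ and $b\in\R^3$ such that
\begin{equation}\label{E:gauge}
g-c\ts=0,\qquad V+cU-b=0\qquad\text{in }G .
\end{equation}
In case (a), the field in square brackets in (\ref{E:pair}) equals $\partial_1(Qe_2)-\partial_2(Qe_1)$, which is curl free by (\ref{E:three}). So (\ref{E:gauge}) follows from Proposition~\ref{P:local}. In case (b), equation (\ref{E:three}) in $G$ reads $\partial_l\curl V+\nabla\ln\sigma\times\partial_lV=0$. Applying $\sum_{d,l}\epsilon_{cdl}\partial_d$ we get $D^2\ln\sigma\boxtimes DV=0$. Lemma~\ref{L:alg} gives $DV=0$, which is (\ref{E:gauge}) with $c=0$.

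The pair $(g-c\ts,\,V+cU-b)$ produces the same matrix $Q$ as $(g,V)$, so it also satisfies (\ref{E:three}). By Lemma~\ref{L:ucp}, $g=c\ts$ in $\Omega$. At a boundary point of $\overline\Omega$ we have $g=0$ and $\ts=1$. Hence $c=0$ and $g=0$. This contradiction proves (a) and (b).

\subsection{Necessity of the condition on the currents}

Suppose that (\ref{E:lip}) holds for some $m$ and some $K>\|\ln\sigma\|_{C^m}$. Apply it to $\sigma+\delta g$ with $g\in C_0^\infty(\Omega)$, divide by $\delta$, and let $\delta\to0$. By (\ref{E:norm}),
\begin{equation}\label{E:lin}
\|g\|\le C\|\cT(gA-V\otimes\nabla\sigma)\|,\qquad\text{where }\dv(gA+\sigma DV)=0,
\end{equation}
with $C$ independent of $g$.

Assume that (\ref{E:ell}) fails at $(x_0,\omega)$. Given $\eta>0$, choose $\chi\in C_0^\infty(\Omega)$ with $\|\chi\|=1$, supported where $|\Pi_\omega A\Pi_\omega|<\eta$. Put $g_t=\chi\cos(t\,\omega\cdot x)$. As $t\to\infty$ we have $\|g_t\|\to1/\sqrt2$ and $g_t\to0$ weakly, so the corresponding $V_t$ tend to zero in $L^2_{\rm loc}$. The Fourier transform of $g_tA$ concentrates near $\pm t\omega$, and therefore $\limsup\|\cT(g_tA)\|\le\eta$. For small $\eta$ this contradicts (\ref{E:lin}). This proves (c) and completes the proof of Theorem~\ref{T:stab}.

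\section{The planar problem and proof of Theorem~\ref{T:plane}}\label{S:plane}

We construct a conductivity that turns the applied field by exactly a right angle inside a disk. Radial inclusions placed in this disk will change only the potential part of $\fC$. Below, a \emph{pair} $(\sigma,U)$ consists of a smooth positive $\sigma$ and a smooth $U=(u_1,u_2)$ with $\dv(\sigma DU)=0$. Pairs are preserved by affine maps of $U$ and by multiplication of $\sigma$ by a positive constant.

\subsection{Radial inclusions}

Let $r=|x|$, $\sigma=\sigma(r)$ and $U=f(r)x/r$ with $f,f'>0$. These form a pair if and only if $r(r\sigma f')'=\sigma f$. In terms of $\kappa=rf'/f$ this means
\begin{equation}\label{E:rad}
r(\ln f)'=\kappa,\qquad r(\ln(\sigma\kappa))'=\kappa^{-1}-\kappa .
\end{equation}
Thus every positive function $\kappa(r)$ defines a radial pair, unique up to constant factors in $\sigma$ and $f$. Two radial pairs can therefore be joined across an annulus by interpolating $\kappa$. The only effect is that $\sigma$ and $U$ of the inner pair are multiplied by positive constants.

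In particular, let $\kappa-1\in C_0^\infty(0,\infty)$. We obtain a pair equal to $(1,x)$ outside a disk, which we call a \emph{radial inclusion}. Near the origin $U$ is a positive multiple of $x$, and
\begin{equation}\label{E:core}
\sigma=\exp\int_0^\infty(\kappa-\kappa^{-1})\frac{dr}r .
\end{equation}

\subsection{Constructing a field rotator}

Fix $\eta>0$. Consider the pairs on $\R^2$ with $|\sigma-1|<\eta$ that equal $(1,x)$ outside the unit disk and $(1,Tx+b)$ near the origin. Let $\mathcal G$ be the set of positive multiples of the matrices $T$ that occur.

This set is invariant under conjugation by rotations. It is also closed under multiplication. To see this, replace the core $(1,T_1x+b_1)$ of one pair by $(\sigma_2(x/\delta),\,\delta T_1U_2(x/\delta)+b_1)$, where $(\sigma_2,U_2)$ is another pair and $\delta$ is small. This preserves the bound $|\sigma-1|<\eta$.

\begin{lemma}\label{L:stretch}
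The matrix $\operatorname{diag}(\lambda,1)$ belongs to $\mathcal G$ for all $\lambda$ close to $1$.
\end{lemma}

\begin{proof}
By the Liouville substitution, $(\sigma,U)$ is a pair if and only if the map $N=\sqrt\sigma\,(u_1,u_2,1)$ satisfies $\Delta N=qN$ with a scalar function $q$. Any such $N$ with $N_3>0$ defines a pair. The equation is invariant under linear maps of $N$ and conformal changes of $x$.

One solution is the inverse stereographic projection
\[
n(x)=\frac{(2x_1,\,2x_2,\,1-r^2)}{1+r^2} .
\]
For $r<1$ it gives the radial pair $\sigma_*=n_3^2$, $U_*=(n_1,n_2)/n_3$, with $\kappa_*=(1+r^2)/(1-r^2)$. We use $n$ to identify the plane conformally with the punctured sphere. Let $K(e,\beta)$ denote the spherical cap with center $e$ and angular radius $\beta$.

Let $e\in\mathbb S^2$ and $0<\beta_1<\beta_2<\pi/2$. We claim that for small $|a|$ there is a solution $N$ such that
\begin{equation}\label{E:cap}
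N=n\ \text{ outside }K(e,\beta_2),\qquad N=t(I+a\,ee^T)n\ \text{ in }K(e,\beta_1),
\end{equation}
where $t>0$ is a constant, and $N\to n$ uniformly as $a\to0$. For $e=e_3$, add to $\kappa_*$ a small multiple of a positive bump supported between the two circles. By (\ref{E:rad}) the multiple can be chosen so that in the inner cap $U_*$ is multiplied by $1/(1+a)$, while $\sigma_*$ is multiplied by a constant close to $1$. This gives (\ref{E:cap}). The case of general $e$ follows by rotating the sphere.

Take a small $\alpha>0$ and put $e_\pm=(\pm\sin\alpha,0,\cos\alpha)$. Apply (\ref{E:cap}) with center $e_+$, radii $5\alpha,6\alpha$ and parameter $a$. In the inner cap, replace $n$ by the solution (\ref{E:cap}) with center $e_-$, radii $2\alpha,3\alpha$ and parameter $a'=a/(1+a\cos2\alpha)$. This is possible since $K(e_-,3\alpha)\subset K(e_+,5\alpha)$. The resulting $N$ equals $n$ outside $K(e_3,7\alpha)$. In $K(e_3,\alpha)$ it is a positive multiple of $Sn$, where
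\[
S=(I+a\,e_+e_+^T)(I+a'e_-e_-^T).
\]
The second row and the second column of $S$ are those of $I$. By the choice of $a'$,
\begin{align*}
S_{31}&=\sin\alpha\cos\alpha\,(a-a'-aa'\cos2\alpha)=0,\\
S_{11}&=1+\sin^2\alpha\,(a+a'-aa'\cos2\alpha)=1+2a'\sin^2\alpha .
\end{align*}
We have thus modified $(\sigma_*,U_*)$ within $K(e_3,7\alpha)$ so that near the origin it becomes $(c\sigma_*,\,TU_*+b)$, with $T=\operatorname{diag}(S_{11},1)/S_{33}$. The change in $\sigma_*$ tends to zero uniformly as $a\to0$.

It remains to assemble the pieces. Join $(1,x)$ to $(\sigma_*,U_*)$ across the annulus $\delta\le r\le2\delta$, keeping $1\le\kappa\le\kappa_*$. Make the above modification, with $\alpha$ so small that it takes place in the disk $r<\delta$. Closer to the origin, join $(\sigma_*,U_*)$ back to $(1,x)$ in the same way. By (\ref{E:rad}), the conductivity is everywhere $1+O(\delta^2)+o(1)$ as $a\to0$, and it is constant near the origin. By (\ref{E:core}), a radial inclusion with comparably small contrast returns this constant to $1$.

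If $\delta$ is small, then $|\sigma-1|<\eta$ for all sufficiently small $|a|$. The corresponding values of $S_{11}$ fill a neighborhood of $1$.
\end{proof}

By taking powers and conjugating, we see that $\mathcal G$ contains all symmetric positive definite matrices. For two such matrices write the polar decomposition $P_1P_2=RP_3$. Then $R=P_1P_2P_3^{-1}\in\mathcal G$. The rotation $R$ depends continuously on $P_1,P_2$, and it equals $I$ exactly when they commute. So $\mathcal G$ contains the rotations by all angles in a nondegenerate interval containing $0$. Being closed under multiplication, it contains all rotations, and in particular $J$.

\subsection{Invisible inclusions}

Let $(\sigma_0,U_0)$ be a pair as above that equals $(1,\,cJx+b)$ in a disk $D$ centered at the origin. Let $(\sigma_1,U_1)$, with $U_1=f(r)x/r$, be any radial inclusion supported in $D$. Replace $(\sigma_0,U_0)$ in $D$ by $(\sigma_1,\,cJU_1+b)$. The result is a pair with $U=x$ outside the unit disk, so $U$ is its vector of lead potentials.

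The field $\fC$ is unchanged outside $D$. In $D$ it changes from zero to
\[
cJ\,DU_1\,J\nabla\sigma_1=-c\,\frac{f(r)\sigma_1'(r)}r\,\frac xr=\nabla\left(c\int_r^\infty f(s)\sigma_1'(s)\frac{ds}s\right).
\]
This is the gradient of a smooth compactly supported function, so its longitudinal Radon transform vanishes. Hence the data do not depend on the function $\kappa$ that defines the inclusion.

Different functions $\kappa$ give different conductivities, since $\sigma$ determines $U$ up to a constant. Those close to $1$ give $|\sigma-1|<\eta$, and by (\ref{E:core}) any value $\sigma(0)>0$ can be attained. Theorem~\ref{T:plane} is proved.

\section*{Appendix}

Here we prove the two statements of Section~\ref{S:main} about the sets $Z_k$. We use two facts from real algebraic geometry \cite[Chapter 2]{BCR}. The image of a rational map defined on a Zariski open subset of $\R^d$ lies in an algebraic set of dimension at most $d$. An algebraic set of dimension $d$ is a finite union of smooth manifolds of dimension at most $d$.

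\begin{proof}[Proof of Theorem~\ref{T:count}]
Suppose that $L(x,\xi)$ is injective for some $\xi$. Then one of its $r\times r$ minors is a nonzero polynomial in $\xi$ of degree at most $\sum n_j$. Fix, once and for all, a finite set of nonzero vectors on which no such polynomial vanishes identically. The minor is nonzero at one of these vectors.

There are finitely many choices of the minor and the vector. It is enough to construct an algebraic set for each choice and take the union. After discarding the other equations and making a linear change of coordinates, we may therefore assume that $L(x,e_1)$ is square and invertible.

Call the derivatives $\partial^\beta\partial_1^{n_j}y_j(x)$ with $1\le|\beta|\le k$ \emph{principal}. Call all other derivatives of $y_j$ at $x$ of order at most $n_j+k$ \emph{free}. A free derivative contains at most $n_j$ differentiations in $x_1$, so the number of free derivatives is $O(k^2)$. The entries of $L(x,e_1)$ are polynomials in the free derivatives.

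For $1\le|\beta|\le k$, apply $\partial^\beta\partial_1^{s_i}$ to the equation $F_i=0$. We obtain
\[
\sum_{j=1}^rL_{ij}(x,e_1)\,\partial^\beta\partial_1^{n_j}y_j(x)=R_{i\beta},\qquad i=1,\dots,r .
\]
Here $R_{i\beta}$ is a fixed polynomial in derivatives $\partial^\alpha y_j(x)$ such that either $|\alpha|<n_j+|\beta|$, or $|\alpha|=n_j+|\beta|$ and $\alpha_1<n_j+\beta_1$. We solve these equations by induction on $|\beta|$ and, for fixed $|\beta|$, on $\beta_1$. Every principal derivative is then a fixed rational function of the free ones, whose denominator is a power of $\det L(x,e_1)$.

Consequently $j^ky_1(x)$ lies in the image of a rational map of $O(k^2)$ variables, and this map does not depend on the solution. We take the Zariski closure of its image.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:size}]
Choose $k$ so large that $N+3+\dim Z_k<\binom{k+3}3$. Fix $(t,x)$ and a jet $z\in\mathcal J^k$ with positive zeroth order term, and regard $z$ as a Taylor polynomial at $x$. Exactly one polynomial $q$ of degree at most $k$ satisfies $j^k(\sigma_te^{\chi q})(x)=z$, namely the Taylor polynomial of $\chi^{-1}\ln(z/\sigma_t)$ at $x$. It depends smoothly on $(t,x,z)$.

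The polynomials for which the conclusion fails are the values of this map with $z\in Z_k$. They form the smooth image of finitely many manifolds of dimension less than $\binom{k+3}3$, which is the dimension of the space of polynomials. This image has measure zero.
\end{proof}

\end{document}
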